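\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,amscd,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Yf}{Y_{\mathrm f}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
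\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Pointwise convergence rates for elastic inclusions]{Sharp pointwise convergence rates for linear elastostatic systems with inclusions of arbitrary bulk and shear moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the elastic field in a body with many inclusions depends on the bulk and shear moduli of the inclusions, when these vary independently over the closed square $[0,\infty]^2$. For a periodic array of smooth inclusions, the displacement gradient in the background is shown to be a Lipschitz function of the moduli in the \emph{supremum norm}, up to the interfaces and the outer boundary, with a constant independent of the period. A matching lower bound holds for every two points of the square. In the energy norm, the upper bound holds for non-periodic Lipschitz inclusions of unrelated sizes and moduli. This extends the three energy estimates of Fu and Jing to all high contrast limits of isotropic inclusions, and makes them pointwise and two-sided. The proof converts the transmission problem into a uniformly elliptic one whose coefficient is a nonlocal operator on each cell.

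\smallskip
\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 35B65, 74B05, 74Q05
\end{abstract}

\maketitle

\section{Introduction}

Cavities, rigid particles and incompressible or liquid drops in an elastic solid are idealizations of inclusions whose moduli are very small or very large. This paper is about the error made by such an idealization when the inclusions are numerous. Since failure of a composite starts where the stress is largest, one would like to control the error at every point, and not only on average.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain, and let $D\subset\Omega$ be the set of inclusions.

\smallskip
\noindent\emph{Geometric Setup}. Fix bounded connected Lipschitz domains $\omega$ and $Y$ such that $\ol\omega\subset Y$ and $\Yf:=Y\setminus\ol\omega$ is connected. We use two assumptions.

\smallskip
\noindent(A1)\;\;$D$ is the union of finitely many sets $D_i=x_i+r_iO_i\omega$, where $r_i>0$ and $O_i$ is an orthogonal matrix. The cells $Y_i=x_i+r_iO_iY$ are pairwise disjoint and $\ol{Y_i}\subset\Omega$. The background is $\Omega_D=\Omega\setminus\ol D$; it is connected.

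\smallskip
\noindent(A2)\;\;This is the special case of (A1) in which $Y=(-\frac12,\frac12)^d$, $0<\eps<1$, and the inclusions are the sets $\eps(n+\omega)$ for all $n\in\mathbb Z^d$ with $\eps(n+\ol Y)\subset\Omega$. We then write $D_\eps$ and $\Omega_\eps$ for $D$ and $\Omega_D$.

\smallskip
The background has a fixed Lam\'e pair $(\lambda,\mu)$ with $\mu>0$ and $d\lambda+2\mu>0$. Its stress is $\sC\,\bD u$, where $\bD u=\frac12(\nabla u+\nabla u^{\rm T})$ and $\sC\xi=\lambda(\operatorname{tr}\xi)\mathbb I_d+2\mu\xi$. Split a symmetric matrix $\xi$ into the orthogonal parts
\[
\pi_1\xi=d^{-1}(\operatorname{tr}\xi)\,\mathbb I_d,\qquad \pi_2\xi=\xi-\pi_1\xi .
\]
In an inclusion with Lam\'e pair $(\widetilde\lambda,\widetilde\mu)$ the stress is $m_1\pi_1\bD u+m_2\pi_2\bD u$, where
\[
m=(m_1,m_2)=(d\widetilde\lambda+2\widetilde\mu,\;2\widetilde\mu).
\]
Up to the factors $d$ and $2$, these are the bulk and the shear modulus. We let $m$ range over $[0,\infty]^2$, with the distance
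\begin{equation}\label{eq:rho}
\rho(m,m')=\sum_{j=1}^2|s(m_j)-s(m_j')|,\qquad s(t)=\frac t{1+t},\quad s(\infty)=1 .
\end{equation}
Each inclusion $D_i$ may have its own moduli $m^i$. For families $\mm=(m^i)$ and $\mm'=(m'^i)$ we put $\rho(\mm,\mm')=\max_i\rho(m^i,m'^i)$. Moduli in $(0,\infty)^2$ are called \emph{regular}.

Let $\bR$ be the space of rigid motions. Let $H^1_\bR(\Omega)$ consist of the $v\in H^1(\Omega)$ with $\int_{\partial\Omega}v\cdot r=0$ for all $r\in\bR$. Throughout, the load $g\in H^{-1/2}(\partial\Omega)$ annihilates $\bR$. An infinite modulus acts as a constraint, so we set
\[
V_\mm=\{v\in H^1_\bR(\Omega):\ \pi_j\bD v=0\text{ in }D_i\text{ whenever }m^i_j=\infty\}.
\]
The transmission problem with traction $g$ is to find $u=u^\mm\in V_\mm$ such that
\begin{equation}\label{eq:problem}
\int_{\Omega_D}\sC\,\bD u:\bD v+\sum_{i,j:\ m^i_j<\infty}m^i_j\int_{D_i}\pi_j\bD u:\pi_j\bD v=\langle g,v\rangle\qquad\text{for all }v\in V_\mm .
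\end{equation}
For regular moduli this is the usual problem, and $\sigma^\mm$ denotes the stress of its solution. If all inclusions have the same moduli $m$, we write $u^m$ and $\sigma^m$. The boundary of the square contains the following limit models.

\smallskip
\noindent\emph{Case 1: Incompressible inclusions, $m=(\infty,2\widetilde\mu)$}. This is the coupled Lam\'e--Stokes system.

\noindent\emph{Case 2: Soft inclusions, $m=(0,0)$}. The inclusions are traction free holes.

\noindent\emph{Case 3: Hard inclusions, $m=(\infty,\infty)$}. Each inclusion moves rigidly.

\noindent\emph{Case 4: Fluid inclusions, $m_2=0<m_1\le\infty$}. Only a change of the total volume of an inclusion is resisted, as for a gas bubble or a liquid drop.

\noindent\emph{Case 5: Auxetic inclusions, $m_1=0<m_2$ or $m_1<m_2=\infty$}. The Poisson ratio is $-1$. If $m_2=\infty$, the displacement in each inclusion is a conformal Killing field; for $d=2$ these form an infinite dimensional space.

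\smallskip
For a fixed inclusion set, fractional convergence rates for incompressible, soft and hard limits were found by Ammari \emph{et al.} \cite{AGKL,AKKL}. Eberle-Blick, Garde and Hyv\"onen \cite{EGH} obtained a square root rate when soft and hard inclusions are both present. Under (A2), for $d=2,3$, Fu and Jing \cite[Theorem 1.3]{FJ1} bounded the error in $H^1(\Omega_\eps)$, uniformly in $\eps$, by
\begin{equation}\label{eq:FJ}
C\widetilde\lambda^{-1},\qquad C(|\widetilde\lambda|+\widetilde\mu),\qquad C\widetilde\mu^{-1}
\end{equation}
times $\|g\|_{H^{-1/2}}$ in Cases 1, 2 and 3 respectively. They keep $\widetilde\mu$ bounded in Case 1, and $m_1/m_2$ bounded above and below in Case 3. Their theorem suggests the following question.

\begin{question}
\emph{Do the rates \eqref{eq:FJ} hold pointwise for the strain and the stress, uniformly in $\eps$? Are they optimal? What replaces them when the two moduli degenerate independently?}
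\end{question}

We answer all three parts. A constant is called \emph{universal} if it depends only on $d,\Omega,Y,\omega,\lambda,\mu$ and on the H\"older exponent $\alpha$ when there is one. In particular it does not depend on $\eps$, on the number, sizes and positions of the inclusions, or on their moduli. We begin with the energy norm.

\begin{theorem}\label{thm:energy}
Assume {\upshape(A1)}. For every family $\mm$ in $[0,\infty]^2$, problem \eqref{eq:problem} has a solution, and its restriction to $\Omega_D$ is unique. There is a universal $C$ such that, for any two families,
\begin{equation}\label{eq:energy}
\|u^\mm-u^{\mm'}\|_{H^1(\Omega_D)}\le C\rho(\mm,\mm')\,\|g\|_{H^{-1/2}(\partial\Omega)} .
\end{equation}
\end{theorem}

The distances from a regular $m$ to the limits of Cases 1, 2 and 3 are at most $m_1^{-1}$, $m_1+m_2$ and $m_1^{-1}+m_2^{-1}$. Hence \eqref{eq:energy} contains \eqref{eq:FJ}, without periodicity and without side conditions. It also gives, for instance, the rate $m_1^{-1}+m_2$ for incompressible liquid drops, and a linear rate for any mixture of the five cases. The main result of the paper is the pointwise version.

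\begin{theorem}\label{thm:main}
Assume {\upshape(A2)}, that $\partial\omega$ is $C^\infty$, and that $\partial\Omega$ is $C^{1,\alpha}$ for some $\alpha\in(0,\frac12]$. There is a universal $C$ such that, for all $m,m'\in[0,\infty]^2$ and $g\in C^\alpha(\partial\Omega)$,
\begin{equation}\label{eq:main}
\|\nabla u^m-\nabla u^{m'}\|_{L^\infty(\Omega_\eps)}\le C\rho(m,m')\,\|g\|_{C^\alpha(\partial\Omega)} .
\end{equation}
Moreover, for all regular $m$,
\begin{equation}\label{eq:lip}
\|\nabla u^m\|_{L^\infty(\Omega)}+\|\sigma^m\|_{L^\infty(\Omega)}\le C\|g\|_{C^\alpha(\partial\Omega)} .
\end{equation}
\end{theorem}

The closest earlier results are bounds of the type \eqref{eq:lip} for a single solution. When the inclusion tensor is a scalar multiple of a fixed one, Shen \cite{Shen21} proved interior Lipschitz estimates uniform in the contrast, and Fu and Jing \cite{FJ2} proved global ones for the Dirichlet problem for strongly elliptic systems. For the traction problem, global bounds were recently obtained by Wang \cite{Wang} in Case 1 with fixed $\widetilde\mu$, and by Liu and Du \cite{LD} in Case 3. These works require less smoothness of $\partial\omega$ than we do. On the other hand, \eqref{eq:lip} is uniform in two independent moduli and includes the stress in the inclusions.

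To our knowledge \eqref{eq:main} is new in each of the five cases. It does not follow from the results just quoted by interpolation: a Lipschitz bound and an $H^1$ rate give $\rho^{2/p}$ in $W^{1,p}$, and no convergence at $p=\infty$. The next theorem shows that $\rho$ is the exact modulus of continuity. Here $\mathbf N$ is the outer normal of $\Omega$.

\begin{theorem}\label{thm:lower}
Assume {\upshape(A1)}. There is a universal $c>0$ such that for any $m,m'\in[0,\infty]^2$ one can find a constant symmetric matrix $S$, $|S|=1$, for which the solutions with $g=S\mathbf N$ satisfy
\[
\|\bD u^m-\bD u^{m'}\|_{L^2(\Omega_D)}\ge c\,|D|\,\rho(m,m').
\]
\end{theorem}

Under (A2), $|D_\eps|$ has a universal positive lower bound as soon as $D_\eps\neq\emptyset$. The operator norms of $g\mapsto u^m-u^{m'}$ corresponding to \eqref{eq:energy} and \eqref{eq:main} then lie between $c\rho(m,m')$ and $C\rho(m,m')$.

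Finally, consider the diagram of limits proposed in \cite{FJ1}:
\[
\begin{CD}
u^m @>{m\to m'}>> u^{m'}\\
@V{\eps\to0}VV @VV{\eps\to0}V\\
\widehat u^{\,m} @>{m\to m'}>> \widehat u^{\,m'}
\end{CD}
\]
Here $\widehat u^{\,m}\in H^1_\bR(\Omega)$ solves the traction problem for the homogenized tensor $\widehat\sC_m$, which for regular $m$ is given by the usual formula \eqref{eq:Chat}. The defect of the diagram is bounded by the \emph{product} of a horizontal and a vertical rate. We do not claim that the power of $\eps$ is optimal.

\begin{theorem}\label{thm:diagram}
Assume {\upshape(A2)} and that $\partial\Omega$ is $C^{1,\alpha}$, $\alpha\in(0,\frac12]$. The map $m\mapsto\widehat\sC_m$ extends to a $\rho$-Lipschitz map on $[0,\infty]^2$ with uniformly positive definite values. With a universal $C$, for all $m,m'\in[0,\infty]^2$,
\begin{align*}
\|u^m-\widehat u^{\,m}\|_{L^2(\Omega_\eps)}&\le C\eps^\alpha\|g\|_{C^\alpha(\partial\Omega)},\\
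\|(u^m-u^{m'})-(\widehat u^{\,m}-\widehat u^{\,m'})\|_{L^2(\Omega_\eps)}&\le C\eps^\alpha\rho(m,m')\|g\|_{C^\alpha(\partial\Omega)} .
\end{align*}
\end{theorem}

Let us describe the method and its sources. On one cell, the Green operator is a weighted projection with three weights: one for the background and one for each modulus. We bound it uniformly in all three. For matrices such bounds are known from Stewart \cite{Stewart} and Todd \cite{Todd}, and their relation to angles between subspaces of a Hilbert space is studied in \cite{ACRS}. We prove the bound in a Banach algebra that records tangential derivatives along $\partial\omega$, so one argument gives regularity at the interface in all regimes. Next we eliminate the interior of each cell, as in static condensation. This produces an equivalent problem with \emph{no} high contrast, whose coefficient $A_m$ is a nonlocal operator on the cell that is Lipschitz in $m$.

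For such coefficients, including complex ones, we prove a large-scale Lipschitz estimate by adapting the compactness method of Avellaneda and Lin \cite{AL} and the two-scale expansion with flux correctors; see \cite{KLS,ShenBook} for the Neumann problem with local coefficients. The Schwarz lemma then turns this bound into a rate. Analytic dependence on the moduli is a classical tool for composites \cite{Milton}. For a single contrast parameter it has been used near the extreme values, in energy spaces, in \cite{Bruno,PHCG,LP}. Here the complex variable is put into $A_m$, and the moduli stay real.

Section \ref{sec:prelim} sets up the functional analysis of one cell. Section \ref{sec:cell} contains the uniform cell estimates and the condensed problem, and Section \ref{sec:large} the large-scale estimates. The four theorems are proved in Section \ref{sec:rates}. The classical results that we use are stated in the appendix.

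\subsection*{Notations}
We write $\xi:\xi'=\sum\xi_{ab}\xi'_{ab}$, without conjugation. Function spaces are complexified in Sections \ref{sec:prelim}--\ref{sec:large}. The identity operator is $I$, and $\mathscr L(\cH)$ is the algebra of bounded operators on $\cH$. An unlabelled norm is an $L^2$ norm or the corresponding operator norm.

\section{Preliminaries on the strain space of a cell}\label{sec:prelim}

Let $\cH$ be the space of square integrable symmetric matrix fields on $Y$. The orthogonal projections
\[
P_0=\mathbf 1_{\Yf},\qquad P_1=\mathbf 1_\omega\pi_1,\qquad P_2=\mathbf 1_\omega\pi_2
\]
are mutually orthogonal and add up to $I$. Let $\Gamma$ be the orthogonal projection onto $\bD H^1_0(Y)$, which is closed by Korn's inequality.

\subsection{Closed ranges}
Isotropy of the inclusions enters the cell estimates through the following lemma.

\begin{lemma}\label{lem:closed}
If $P$ is one of the $P_j$, or a sum of two of them, then $P\Gamma$ has closed range.
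\end{lemma}

\begin{proof}
The ranges for $P_0$ and $P_1+P_2$ are $\{\bD v:v\in H^1(\Yf),\ v|_{\partial Y}=0\}$ and $\bD H^1(\omega)$. They are closed by Korn's inequality.

For $j=1,2$ the range of $P_j\Gamma$ is $\pi_j\bD H^1(\omega)$. Given $a,b\in L^2(\omega)$, let $\phi,\psi\in H^2(\omega)$ be their Newtonian potentials, so that $\Delta\phi=a$ and $\Delta\psi=b$. Since $\dv\nabla\phi=a$, we have $\ran P_1\Gamma=\ran P_1$. If $d=2$, the field $v=2(\partial_1\phi+\partial_2\psi,\ \partial_1\psi-\partial_2\phi)$ satisfies $\pi_2\bD v=\left(\begin{smallmatrix}a&b\\ b&-a\end{smallmatrix}\right)$, so $\ran P_2\Gamma=\ran P_2$. If $d\ge3$, the range of $P_2\Gamma$ is closed by \eqref{eq:dain} and the compactness of the embedding $H^1(\omega)\subset L^2(\omega)$.

For $v\in H^1_0(Y)$, integration by parts gives
\[
2\|\pi_2\bD v\|^2=\|\nabla v\|^2+(1-\tfrac2d)\|\dv v\|^2 .
\]
Hence $P_0+P_2$ is bounded below on $\ran\Gamma$.

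It remains to treat $P=P_0+P_1$. Given $v\in H^1_0(Y)$, let $v_1$ be the extension of $v|_{\Yf}$ from \eqref{eq:ext}. Then $v-v_1\in H^1_0(\omega)$, so its divergence has mean zero. By Lemma \ref{lem:korn}(iii) there is $v_2\in H^1_0(\omega)$ with the same divergence and with $\|v_2\|_{H^1}\le C\|P\bD v\|$. Thus $v'=v_1+v_2\in H^1_0(Y)$ satisfies $P\bD v'=P\bD v$ and $\|\bD v'\|\le C\|P\bD v\|$. This implies that the range is closed.
\end{proof}

\subsection{An algebra of tangentially smooth operators}\label{sec:algebra}
Let $X$ be either the zero vector field or, if $\partial\omega$ is smooth, a field in $C_c^\infty(Y;\R^d)$ tangent to $\partial\omega$. Its flow $\Phi_t$ preserves $Y$ and $\omega$, and
\[
\mathcal U_tE=(\det\nabla\Phi_t)^{1/2}\,E\circ\Phi_t
\]
defines a unitary group on $\cH$. Fix an integer $k>d/2$. Let $\cB=\cB_X$ be the set of $T\in\mathscr L(\cH)$ for which $T_t=\mathcal U_tT\,\mathcal U_{-t}$ is a $C^k$ function of $t$ in operator norm, and put
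\[
\|T\|_\cB=\sum_{l=0}^k\frac1{l!}\big\|\partial_t^lT_t|_{t=0}\big\| .
\]
The norm of $\partial_t^lT_t$ does not depend on $t$. It follows from this and the Leibniz rule that $\cB$ is a unital Banach algebra, and $\|T^*\|_\cB=\|T\|_\cB$. For $X=0$ it is $\mathscr L(\cH)$. The first part of the next lemma is a well-known feature of such algebras; see e.g.\ \cite{GK}.

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item[{\upshape(i)}] If $T\in\cB$ is invertible on $\cH$, then $T^{-1}\in\cB$. If $T\in\cB$ is self-adjoint with closed range, the orthogonal projection onto $\ker T$ lies in $\cB$.
\item[{\upshape(ii)}] The operators $P_0,P_1,P_2$, $\sC$ and $\Gamma$ belong to $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $(T^{-1})_t=(T_t)^{-1}$, and inversion is smooth in $\mathscr L(\cH)$. If $T$ is self-adjoint with closed range, a punctured disc about $0$ misses its spectrum. The projection is then $(2\pi\mathrm i)^{-1}\oint(z-T)^{-1}dz$ over a small circle, and the integrand is continuous with values in $\cB$.

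(ii) The first four operators commute with $\mathcal U_t$. The operator $\Gamma_t$ is the orthogonal projection onto the range of $M_t:H^1_0(Y)\to\cH$,
\[
M_tv=\mathcal U_t\,\bD(v\circ\Phi_{-t})=(\det\nabla\Phi_t)^{1/2}\operatorname{sym}\big(\nabla v\,(\nabla\Phi_t)^{-1}\big).
\]
By the first expression and Korn's inequality, $M_t$ is bounded below. By the second, it is smooth in $t$ in operator norm. Hence $\Gamma_t=M_t(M_t^*M_t)^{-1}M_t^*$ is smooth.
\end{proof}

\section{Uniform bounds on the cell operators}\label{sec:cell}

All moduli in this section are regular. Constants in estimates of $\|\cdot\|_\cB$ may depend on $X$.

\subsection{The Green operator}
Put $Q_0=\sC P_0$, $Q_1=P_1$ and $Q_2=P_2$. Thus $Q_j=P_jQ_jP_j$ and $cP_j\le Q_j\le CP_j$. For weights $w=(w_0,w_1,w_2)\in(0,\infty)^3$, the operator
\[
L=\Gamma(w_0Q_0+w_1Q_1+w_2Q_2)\Gamma
\]
is positive definite on $\ran\Gamma$. Let $\cG=(L+I-\Gamma)^{-1}\Gamma$ be its inverse there, extended by zero on $\ker\Gamma$. It is self-adjoint and lies in $\cB$. The following bound is the key to the uniformity in the moduli.

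\begin{proposition}\label{prop:green}
There is a constant $C$, independent of $w$, such that
\[
\|\cG P_j\|_\cB=\|P_j\cG\|_\cB\le C/w_j,\qquad j=0,1,2 .
\]
\end{proposition}

\begin{proof}
The facts we use are symmetric in the three indices, so we relabel and assume $w_0\ge w_1\ge w_2$. Consider the subspaces
\[
V_0=\ran\Gamma,\qquad V_1=V_0\cap\ker P_0,\qquad V_2=V_0\cap\ker(P_0+P_1),\qquad V_3=\{0\}.
\]
The spaces $V_1$ and $V_2$ are the kernels of $\Gamma P\Gamma+I-\Gamma$ for $P=P_0$ and $P=P_0+P_1$. These operators have closed range by Lemma \ref{lem:closed}. By Lemma \ref{lem:algebra}, the orthogonal projection $\Pi_i$ onto $V_i\ominus V_{i+1}$ therefore belongs to $\cB$. We have $\Pi_0+\Pi_1+\Pi_2=\Gamma$ and
\begin{equation}\label{eq:flag}
P_j\Pi_i=\Pi_iP_j=0\qquad\text{for }j<i .
\end{equation}
Let $Z=\sum_iw_i^{-1}\Pi_i$, $a=w_1/w_0$ and $b=w_2/w_1$. By \eqref{eq:flag}, $ZL+I-\Gamma$ is equal to
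\[
T(a,b):=\Pi_0(Q_0+aQ_1+abQ_2)\Gamma+\Pi_1(Q_1+bQ_2)\Gamma+\Pi_2Q_2\Gamma+I-\Gamma .
\]

We claim that $T(a,b)$ is invertible for all $(a,b)$ in the \emph{closed} square $[0,1]^2$. It is the identity on $\ker\Gamma$ and preserves $V_0$, so we work on $V_0$. Divide the indices $0,1,2$ into consecutive groups, cutting between $0$ and $1$ if $a=0$, and between $1$ and $2$ if $b=0$. If $l$ lies in a later group than $i$, then $\Pi_iT\Pi_l=0$: indeed $Q_j\Pi_l=0$ for $j<l$, and the coefficient of $\Pi_iQ_j$ vanishes for $j\ge l$. So $T$ is block triangular.

The diagonal block of a group $\{p,\dots,q\}$ acts on the range of $\Pi=\Pi_p+\dots+\Pi_q$. By \eqref{eq:flag} it can be written as
\[
\Big(\sum_{i=p}^qt_i^{-1}\Pi_i\Big)\;\Pi\Big(\sum_{j=p}^qt_jQ_j\Big)\Pi ,
\]
where $t_p=1$ and the successive ratios of the $t_j$ are the positive numbers among $a,b$ that belong to the group. The first factor is invertible on $\ran\Pi$. An element $E$ of $\ran\Pi=V_p\ominus V_{q+1}$ is annihilated by $P_j$ for $j<p$, and is orthogonal to the kernel of $(P_0+\dots+P_q)\Gamma$. That operator has closed range, so $\sum_{j=p}^q\|P_jE\|^2\ge c\|E\|^2$. The second factor is thus positive definite, and the claim follows.

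The map $(a,b)\mapsto T(a,b)$ is continuous from a compact set to the invertible elements of $\cB$. Hence $\|T(a,b)^{-1}\|_\cB\le C$. From $L\cG=\Gamma$ we get $\cG=T^{-1}Z$. By \eqref{eq:flag}, $ZP_j=\sum_{i\le j}w_i^{-1}\Pi_iP_j$, and its norm in $\cB$ is at most $C/w_j$. The bound for $P_j\cG$ follows by taking adjoints.
\end{proof}

We return to the original labels and take $w=(1,m_1,m_2)$. Write $\cG_m$ for the Green operator, and $\sC_m=\sC P_0+m_1P_1+m_2P_2$ for the elasticity tensor of the cell.

\begin{corollary}\label{cor:green}
For all regular $m$ and $m'$,
\[
\|\cG_mP_0\|_\cB+\|\sC_m\cG_mP_0\|_\cB\le C,\qquad \|P_0(\cG_m-\cG_{m'})P_0\|_\cB\le C\rho(m,m').
\]
\end{corollary}

\begin{proof}
The first bound is immediate from Proposition \ref{prop:green}. For $j=1,2$ we may apply that proposition on either side of $P_j\cG_mP_0$, which gives $\|P_j\cG_mP_0\|_\cB\le C(1+m_j)^{-1}$. Consequently
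\[
\partial_{m_j}(P_0\cG_mP_0)=-(P_j\cG_mP_0)^*(P_j\cG_mP_0)
\]
has norm at most $C(1+m_j)^{-2}=Cs'(m_j)$. Integrate first in $m_1$ and then in $m_2$.
\end{proof}

\subsection{The Dirichlet problem in a cell}
For $v\in H^1(Y)$, let $H_mv$ be the element of $v+H^1_0(Y)$ that solves $\dv(\sC_m\bD H_mv)=0$ in $Y$.

\begin{proposition}\label{prop:cell}
With universal constants and $\rho=\rho(m,m')$,
\begin{align}
\|H_mv-v\|_{H^1(Y)}+\|\sC_m\bD H_mv\|_{L^2(Y)}&\le C\|\bD v\|_{L^2(Y)},\label{eq:cell1}\\
\|H_mv-H_{m'}v\|_{H^1(\Yf)}&\le C\rho\,\|\bD v\|_{L^2(Y)}.\label{eq:cell2}
\end{align}
If $\partial\omega$ is smooth, there is a fixed neighborhood $\omega'\subset Y$ of $\ol\omega$ such that
\begin{align}
\|\nabla H_mv\|_{L^\infty(\omega')}+\|\sC_m\bD H_mv\|_{L^\infty(\omega')}&\le C\|\nabla v\|_{L^2(Y)},\label{eq:cell3}\\
\|\nabla H_mv-\nabla H_{m'}v\|_{L^\infty(\omega'\setminus\ol\omega)}&\le C\rho\,\|\nabla v\|_{L^2(Y)}.\label{eq:cell4}
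\end{align}
\end{proposition}

\begin{proof}
We first make $v$ rigid near the inclusion, a standard device (cf.\ \cite{LD}). Fix $\zeta\in C_c^\infty(Y)$ equal to $1$ on a neighborhood $\omega''$ of $\ol\omega$. Let $r_v$ be the $L^2(Y)$ projection of $v$ onto $\bR$, and put
\begin{equation}\label{eq:flat}
v^\flat=v-\zeta(v-r_v).
\end{equation}
Then $\|v^\flat-v\|_{H^1}\le C\|\bD v\|$ and $\bD v^\flat=0$ in $\omega''$. So $F=\sC_m\bD v^\flat=\sC\,\bD v^\flat$ does not depend on $m$ and vanishes in $\omega''$. Also $\|F\|\le C\|\bD v\|$, and
\[
\bD H_mv=\bD v^\flat-\cG_mP_0F .
\]
Corollary \ref{cor:green} with $X=0$, together with Korn's inequality in $Y$ and in $\Yf$ for fields vanishing on $\partial Y$, gives \eqref{eq:cell1} and \eqref{eq:cell2}.

Now let $\partial\omega$ be smooth and $\rho>0$. Let $f$ be any of the three fields
\[
\bD H_mv,\qquad \sC_m\bD H_mv,\qquad \rho^{-1}P_0\bD(H_mv-H_{m'}v).
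\]
In $\omega''$ we have $f=TF$, where $\|T\|_{\cB_X}\le C_X$ for every admissible $X$ by Corollary \ref{cor:green}. Take $X$ supported in $\omega''$. Then $\mathcal U_tF=F$, so $\mathcal U_t(TF)=T_tF$. Differentiating at $t=0$ we obtain, with derivatives in the sense of distributions,
\[
\big\|(X\cdot\nabla+\tfrac12\dv X)^lf\big\|_{L^2(\omega'')}\le C_X\|F\|,\qquad 0\le l\le k .
\]
By induction on $l$, the same bound holds for $(X\cdot\nabla)^lf$.

Cover $\partial\omega$ by finitely many charts that flatten it, and let $X$ run over cut-off versions of the tangential coordinate fields. Solutions of a constant Lam\'e system are biharmonic. Hence $\Delta^2f=0$ on each side of $\partial\omega$, and this equation does not involve the moduli. Lemma \ref{lem:hypo} and interior estimates for $\Delta^2$ give
\[
\|f\|_{H^k(\omega)}+\|f\|_{H^k(\omega'\setminus\ol\omega)}\le C\|\bD v\|
\]
for a smooth domain $\omega'$ with $\omega\Subset\omega'\Subset\omega''$. The second derivatives of a vector field are linear combinations of first derivatives of its strain, and the $L^2$ norms of the gradients are controlled by \eqref{eq:cell1} and \eqref{eq:cell2}. Since $k>d/2$, Sobolev's embedding yields \eqref{eq:cell3} and \eqref{eq:cell4}.
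\end{proof}

\subsection{The condensed problem}\label{sec:condensed}
For $\nu\in(0,1)$, let $\fA(\nu)$ be the class of $A\in\mathscr L(\cH)$ such that, for all $E,E'\in\cH$,
\begin{equation}\label{eq:class}
\int_YAE:E'=\int_YE:AE',\qquad \re\int_YAE:\ol E\ge\nu\|E\|^2,\qquad\|A\|\le\nu^{-1}.
\end{equation}
We always take $\nu$ so small that $\sC\in\fA(\nu)$. Define an operator $A_m$ on the closed subspace $\bD H^1(Y)$ of $\cH$ by
\begin{equation}\label{eq:Am}
\int_YA_m\bD v:\bD w=\int_Y\sC_m\bD H_mv:\bD H_mw+\int_Y\Gamma\bD v:\bD w,\qquad v,w\in H^1(Y),
\end{equation}
and let $A_m=I$ on the orthogonal complement. The definition makes sense because $H_m$ fixes rigid motions.

\begin{proposition}\label{prop:Am}
There are universal $\nu$ and $C$ such that $A_m\in\fA(\nu)$ and $\|A_m-A_{m'}\|\le C\rho(m,m')$ for all regular $m,m'$.
\end{proposition}

\begin{proof}
The operator is real and symmetric. Since $H_mw-w^\flat\in H^1_0(Y)$, the first term on the right of \eqref{eq:Am} equals $\int_{\Yf}\sC\,\bD H_mv:\bD w^\flat$. The bounds for $\|A_m\|$ and $\|A_m-A_{m'}\|$ now follow from \eqref{eq:cell1} and \eqref{eq:cell2}.

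Let $v'$ be the extension \eqref{eq:ext} of $H_mv|_{\Yf}$. Then $v'-v\in H^1_0(Y)$, so $(I-\Gamma)\bD v=(I-\Gamma)\bD v'$. Therefore
\[
\|\bD v\|^2\le\|\bD v'\|^2+\|\Gamma\bD v\|^2\le C\|\bD H_mv\|_{L^2(\Yf)}^2+\|\Gamma\bD v\|^2\le C\int_YA_m\bD v:\ol{\bD v}.\qedhere
\]
\end{proof}

Assume (A1). We identify a displacement $v$ on $Y_i$ with $r_i^{-1}O_i^{\rm T}v(x_i+r_iO_i\,\cdot)$ on $Y$, and a matrix field $E$ with $O_i^{\rm T}E(x_i+r_iO_i\,\cdot)O_i$. These identifications commute with $\nabla$, $\bD$ and isotropic tensors, and they multiply the $L^2$ norms of all matrix fields by the same factor. Let $\bA_\mm$ be the operator on symmetric matrix fields in $\Omega$ that acts as $A_{m^i}$ on each $Y_i$, and as $\sC$ outside the cells. It satisfies \eqref{eq:class} with $\Omega$ in place of $Y$, and
\begin{equation}\label{eq:Adiff}
\|\bA_\mm-\bA_{\mm'}\|\le C\rho(\mm,\mm').
\end{equation}

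\begin{proposition}\label{prop:rep}
Assume {\upshape(A1)} and let $\mm$ be regular. Let $U\in H^1_\bR(\Omega)$ be the unique solution of
\begin{equation}\label{eq:condensed}
\int_\Omega\bA_\mm\bD U:\bD w=\langle g,w\rangle\qquad\text{for all }w\in H^1(\Omega).
\end{equation}
Then $u^\mm=U$ outside the cells, and $u^\mm=H_{m^i}U$ in $Y_i$.
\end{proposition}

\begin{proof}
Unique solvability follows from Korn's inequality and the Lax--Milgram theorem. Starting from $u=u^\mm$, define $U=u$ outside the cells and $U=u-z_i$ in $Y_i$, where $z_i\in H^1_0(Y_i)$ is determined by $\bD z_i=\Gamma\bD u$. Then $U\in H^1_\bR(\Omega)$, and in each cell $\Gamma\bD U=0$ and $H_{m^i}U=u$. By \eqref{eq:Am},
\[
\int_{Y_i}\bA_\mm\bD U:\bD w=\int_{Y_i}\sigma^\mm:\bD H_{m^i}w=\int_{Y_i}\sigma^\mm:\bD w .
\]
Hence this $U$ is the solution of \eqref{eq:condensed}.
\end{proof}

\section{Large-scale estimates for the condensed problem}\label{sec:large}

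In this section (A2) holds, $\partial\Omega$ is $C^{1,\alpha}$ with $\alpha\in(0,\frac12]$, and $A$ is an arbitrary, possibly complex, element of $\fA(\nu)$. Constants depend only on $d,\nu,\alpha$ and $\Omega$. A \emph{cube} is a set $\eps(n+Y)$, and it is a cell if its closure lies in $\Omega$. Let $\bA$ act as $A$ on each cell and as $\sC$ in the rest of $\Omega$, and put
\[
J(v,w)=\int_\Omega\bA\bD v:\bD w .
\]

\subsection{Two-scale expansion}
For a symmetric matrix $\xi$, let $\chi_\xi\in H^1_{\rm per}(Y)$ be the solution with mean zero of
\[
\int_YA(\xi+\bD\chi_\xi):\bD w=0\qquad\text{for all }w\in H^1_{\rm per}(Y).
\]
Put $\tau_\xi=A(\xi+\bD\chi_\xi)$ and $\widehat A\xi=\int_Y\tau_\xi$. Testing with $\chi_{\xi'}$ and with $\ol{\chi_\xi}$ shows that
\begin{equation}\label{eq:Ahat}
\widehat A\xi:\xi'=\xi:\widehat A\xi',\qquad\re\widehat A\xi:\ol\xi\ge\nu|\xi|^2,\qquad|\widehat A|\le C .
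\end{equation}
The periodic extension of $\tau_\xi-\widehat A\xi$ is divergence free and has mean zero. Let $K$ be a periodic solution of $\Delta K=\tau_\xi-\widehat A\xi$, and put $\Psi_\xi^{abc}=\partial_cK^{ab}-\partial_bK^{ac}$. As $\dv K$ is periodic and harmonic, it is constant. Hence
\begin{equation}\label{eq:flux}
\sum_c\partial_c\Psi^{abc}_\xi=(\tau_\xi-\widehat A\xi)^{ab},\qquad\Psi_\xi^{abc}=-\Psi_\xi^{acb},\qquad\|\Psi_\xi\|_{H^1(Y)}\le C|\xi| .
\end{equation}

For a cube $Q$ meeting $\Omega$, set $h_Q=1$ if $\dist(Q,\partial\Omega)\le3\sqrt d\,\eps$, and $h_Q=\eps^\alpha$ otherwise.

\begin{lemma}\label{lem:twoscale}
Let $\phi$ be a vector field on $\R^d$ with $\|\nabla\phi\|_{C^\alpha(\R^d)}\le1$. There are $\phi^\eps\in\phi+H^1_0(\Omega)$ and a matrix field $F\in L^2(\Omega)$ such that
\begin{equation}\label{eq:twoscale}
J(\phi^\eps,w)=\int_\Omega\widehat A\bD\phi:\bD w+\int_\Omega F:\nabla w\qquad\text{for all }w\in H^1(\Omega),
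\end{equation}
and, in the norm of $L^2(Q\cap\Omega)$, for every cube $Q$ meeting $\Omega$,
\begin{equation}\label{eq:twoscale2}
\eps^{-1}\|\phi^\eps-\phi\|+\|\nabla\phi^\eps\|\le C\eps^{d/2},\qquad\|F\|\le C\eps^{d/2}h_Q .
\end{equation}
Both $\phi^\eps$ and $F$ vanish on the cubes at distance more than $\eps$ from $\supp\phi$. Here $C$ does not depend on $\Omega$ or on the origin of the lattice.
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off function with $|\nabla\eta|\le C/\eps$, equal to $0$ where $\dist(\cdot,\R^d\setminus\Omega)\le2\sqrt d\,\eps$ and to $1$ where this distance is at least $3\sqrt d\,\eps$. It vanishes on every cube that is not a cell. Let $\Xi$ be $\eta$ times the mollification of $\bD\phi$ at scale $\eps$. Then
\begin{equation}\label{eq:Xi}
|\Xi|\le C,\qquad|\Xi-\bD\phi|+\eps|\nabla\Xi|\le Ch_Q\quad\text{on }Q .
\end{equation}
Write $\Xi=\sum_l\Xi_l\xi_l$ in a fixed basis of symmetric matrices, and let $\chi_l,\tau_l,\Psi_l$ correspond to $\xi_l$. Define
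\[
\phi^\eps=\phi+\eps\sum_l\Xi_l\,\chi_l(\cdot/\eps).
\]
The first bound in \eqref{eq:twoscale2} is clear.

Suppose $Q$ is a cell, and let $c_l$ be the value of $\Xi_l$ at its center. By \eqref{eq:Xi}, $\bD\phi^\eps$ differs from $\sum_lc_l(\xi_l+\bD\chi_l)(\cdot/\eps)$ by at most $C\eps^{d/2}h_Q$ in $L^2(Q)$. On $Q$, the bounded operator $\bA$ maps the latter field to $\sum_lc_l\tau_l(\cdot/\eps)$. Using \eqref{eq:Xi} again, we find that
\[
F_1=\bA\bD\phi^\eps-\widehat A\bD\phi-\sum_l\Xi_l\big(\tau_l(\cdot/\eps)-\widehat A\xi_l\big)
\]
satisfies $\|F_1\|_{L^2(Q)}\le C\eps^{d/2}h_Q$. If $Q$ is not a cell, then $h_Q=1$ and $F_1=(\sC-\widehat A)\bD\phi$ on $Q\cap\Omega$, so the same bound holds.

The fields $\Xi_l\Psi_l^{abc}(\cdot/\eps)$ lie in $H^1_0(\Omega)$ and are skew in $b,c$. Hence $\sum_{b,c}\int_\Omega\partial_c\big(\Xi_l\Psi^{abc}_l(\cdot/\eps)\big)\partial_bw^a=0$. With \eqref{eq:flux} this gives
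\[
\int_\Omega\sum_l\Xi_l\big(\tau_l(\cdot/\eps)-\widehat A\xi_l\big):\nabla w=\int_\Omega F_2:\nabla w,\qquad F_2^{ab}=-\eps\sum_{l,c}\Psi_l^{abc}(\cdot/\eps)\,\partial_c\Xi_l .
\]
By \eqref{eq:Xi}, $F=F_1+F_2$ has all the stated properties.
\end{proof}

\subsection{A one-step estimate}
For $x_0\in\ol\Omega$ and $W\in H^1(\Omega)$, define
\[
\mathcal E(r)=r^{-d/2}\|\nabla W\|_{L^2(\Omega\cap B_r(x_0))},\qquad
\mathcal R(r)=r^{-d/2}\sup_w|J(W,w)| .
\]
The supremum is over $w\in H^1(\Omega)$ that vanish outside $B_r(x_0)$ and satisfy $\|\nabla w\|\le1$. They need not vanish on $\partial\Omega$.

\begin{lemma}\label{lem:onestep}
There is a constant $C_1$ with the following property. For each $\theta\in(0,\frac18)$ there is $\kappa\in(0,1)$ such that, for all $A\in\fA(\nu)$, $\eps$, $x_0$ and $W$,
\[
\mathcal E(\theta r)\le C_1\mathcal E(r)+\kappa^{-1}\mathcal R(r)\qquad\text{whenever }\eps/\kappa\le r\le\kappa .
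\]
\end{lemma}

\begin{proof}
The constants denoted by $C$ below are independent of $\theta$ and $C_1$. Suppose that, for given $C_1$ and $\theta$, the assertion fails for $\kappa=1/n$, with data $A_n,\eps_n,x_n,r_n,W_n$. Rescale $B_{r_n}(x_n)$ to $B_1$, and let $\Omega_n$ and $J_n$ be the rescaled domain and form. Both $r_n$ and the new period $\delta_n=\eps_n/r_n$ tend to zero. After normalization,
\[
\|\nabla W_n\|_{L^2(\Omega_n\cap B_1)}=1,\qquad \theta^{-d/2}\ge\mathcal E_n(\theta)>C_1+n\,\mathcal R_n(1).
\]
In particular $\mathcal R_n(1)\to0$. We pass to subsequences without mention.

\smallskip
\noindent\emph{Step 1: The limit function.} Either $B_1\subset\Omega_n$ for all $n$, in which case we put $a=1$, or, in suitable orthonormal coordinates, $\Omega_n\cap B_1=\{y_d>\psi_n(y')\}\cap B_1$ with $\psi_n\to-a$ in $C^1$ for a constant $a\in[0,1]$. Let $\Omega_\infty=\{y_d>-a\}$. Extend $W_n$ to $B_{1/2}$ by reflection across the graph, and subtract its mean over $B_{1/2}$. Then $\|W_n\|_{H^1(B_{1/2})}\le C$. So $W_n\to W_\infty$ weakly in $H^1(B_{1/2})$ and strongly in $L^2(B_{1/2})$. Also $\widehat A_n\to\widehat A_\infty$, and the limit satisfies \eqref{eq:Ahat}.

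Let $\phi\in C_c^\infty(B_{1/2})$, and apply Lemma \ref{lem:twoscale} in $\Omega_n$ with period $\delta_n$. For large $n$, the fields $\phi^{\delta_n}$ and $F_n$ vanish outside $B_1$. Moreover $\|\nabla\phi^{\delta_n}\|$ is bounded and $\|F_n\|=O(\delta_n^\alpha+\delta_n^{1/2})$. Thus $J_n(\phi^{\delta_n},W_n)=J_n(W_n,\phi^{\delta_n})\to0$, and \eqref{eq:twoscale} gives
\[
\int_{\Omega_\infty}\widehat A_\infty\bD W_\infty:\bD\phi=0 .
\]
By Lemma \ref{lem:schauder}, $|\nabla W_\infty|\le C$ in $\Omega_\infty\cap B_{1/4}$. Hence $V_n=W_n-W_\infty(0)$ satisfies
\begin{equation}\label{eq:osc}
\limsup_n\|V_n\|_{L^2(\Omega_n\cap B_{2\theta})}\le C\theta^{1+d/2}.
\end{equation}

\noindent\emph{Step 2: A Caccioppoli inequality.} Take a real $\zeta\in C^\infty_c(B_{2\theta})$ with $\zeta=1$ on $B_\theta$ and $|\nabla\zeta|\le2/\theta$, and put $E_n=\bD V_n$. On each cube, $\zeta$ differs from a constant by $O(\delta_n/\theta)$. Since $\bA_n$ acts cube by cube, $\|\bA_n(\zeta E_n)-\zeta\bA_nE_n\|\to0$. Also $J_n(V_n,\zeta^2\ol{V_n})\to0$, because $\mathcal R_n(1)\to0$. With integrals and norms over $\Omega_n$, we get
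\begin{align*}
\nu\|\zeta E_n\|^2&\le\re\int\bA_nE_n:\zeta^2\ol{E_n}+o(1)\\
&=-2\re\int\zeta\bA_nE_n:(\ol{V_n}\otimes\nabla\zeta)+o(1)\le C\|\zeta E_n\|\,\|V_n\otimes\nabla\zeta\|+o(1).
\end{align*}
Korn's inequality in $\Omega$, after rescaling, gives $\|\nabla(\zeta V_n)\|\le C\|\bD(\zeta V_n)\|+Cr_n\|\zeta V_n\|$. Combining these bounds with \eqref{eq:osc}, we obtain $\limsup_n\mathcal E_n(\theta)\le C$. This is a contradiction if $C_1$ was chosen larger than the last constant.
\end{proof}

\subsection{The Lipschitz estimate and its dependence on the coefficient}
Let $U_A$ and $\widehat U_A$ be the solutions in $H^1_\bR(\Omega)$ of
\[
J(U_A,w)=\langle g,w\rangle,\qquad\int_\Omega\widehat A\bD\widehat U_A:\bD w=\langle g,w\rangle\qquad\text{for all }w\in H^1(\Omega).
\]
We measure fields on $\Omega$ by their largest average at the scale $\eps$:
\[
\|f\|_{\infty,\eps}=\sup_{x_0\in\ol\Omega}\eps^{-d/2}\|f\|_{L^2(\Omega\cap B_\eps(x_0))}.
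\]

\begin{theorem}\label{thm:large}
If $A\in\fA(\nu)$ and $\|g\|_{C^\alpha(\partial\Omega)}\le1$, then
\[
\|\nabla U_A\|_{\infty,\eps}+\eps^{-\alpha}\|U_A-\widehat U_A\|_{L^2(\Omega)}\le C .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:Ahat} and Lemma \ref{lem:schauder}, $\widehat U_A$ extends to a field $\phi$ with $\|\phi\|_{C^{1,\alpha}(\R^d)}\le C$. Take $\phi^\eps$ and $F$ from Lemma \ref{lem:twoscale}. Then $W=U_A-\phi^\eps$ belongs to $H^1_\bR(\Omega)$ and satisfies $J(W,w)=-\int_\Omega F:\nabla w$. The cubes with $h_Q=1$ have total volume $O(\eps)$. As $\alpha\le\frac12$, it follows that
\begin{equation}\label{eq:Wglobal}
\|W\|_{H^1(\Omega)}\le C\|F\|\le C\eps^\alpha .
\end{equation}
Together with \eqref{eq:twoscale2}, this proves the $L^2$ estimate. It remains to bound $\|\nabla W\|_{\infty,\eps}$.

Fix $x_0\in\ol\Omega$. For $\eps\le r\le1$, the cubes with $h_Q=1$ that meet $B_r(x_0)$ have total volume at most $C\eps r^{d-1}$. Therefore
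\[
\mathcal R(r)\le C\big(\eps^\alpha+(\eps/r)^{1/2}\big)\le C(\eps/r)^\alpha .
\]
Choose $\theta\in(0,\frac18)$ with $C_1\theta^\alpha\le\frac12$, and then $\kappa$ from Lemma \ref{lem:onestep}. If $\eps>\kappa^2$, then \eqref{eq:Wglobal} suffices. Otherwise let $r_j=\theta^{-j}\eps/\kappa$, and let $N\ge0$ be the last index with $r_N\le\kappa$. The numbers $e_j=\theta^{-j\alpha}\mathcal E(r_j)$ satisfy
\[
e_{j-1}\le C_1\theta^\alpha e_j+C\le\tfrac12e_j+C,\qquad1\le j\le N .
\]
Since $r_N>\theta\kappa$ and $\eps\le\theta^N$, \eqref{eq:Wglobal} gives $e_N\le C$. Hence $\mathcal E(\eps/\kappa)=e_0\le C$, and so $\mathcal E(\eps)\le C$.
\end{proof}

Because complex coefficients are allowed, the bound improves itself to a stability estimate.

\begin{corollary}\label{cor:schwarz}
If $A,A'\in\fA(\nu)$ and $\|g\|_{C^\alpha(\partial\Omega)}\le1$, then
\[
\|\nabla U_A-\nabla U_{A'}\|_{\infty,\eps}+\eps^{-\alpha}\|(U_A-\widehat U_A)-(U_{A'}-\widehat U_{A'})\|_{L^2(\Omega)}+|\widehat A-\widehat{A'}|\le C\|A-A'\| .
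\]
\end{corollary}

\begin{proof}
Put $\mathcal F(A)=\big(\nabla U_A,\ \eps^{-\alpha}(U_A-\widehat U_A),\ \widehat A\,\big)$, and measure the three entries by the norms in the statement. By Theorem \ref{thm:large}, $\|\mathcal F\|\le C$ on $\fA(\nu/2)$. Assume $A\ne A'$ and let $R=\nu/(2\|A-A'\|)$. If $R\le1$, the triangle inequality gives the result.

If $R>1$, consider $A(z)=A+z(A'-A)$, which lies in $\fA(\nu/2)$ for $|z|<R$. The correctors, $U_{A(z)}$ and $\widehat U_{A(z)}$ are obtained by inverting holomorphic families of isomorphisms. For fixed $\eps$ the norm $\|\cdot\|_{\infty,\eps}$ is equivalent to that of $L^2(\Omega)$, so $\mathcal F(A(z))$ is holomorphic. The Schwarz lemma gives $\|\mathcal F(A(1))-\mathcal F(A(0))\|\le2C/R$.
\end{proof}

\section{Convergence rates on the square of moduli}\label{sec:rates}

\subsection{Formula for the difference of two solutions}
Let $\mm,\mm'$ be regular and $\rho=\rho(\mm,\mm')$. Let $u,u'$ be the solutions of \eqref{eq:problem}, and $U,U'$ those of \eqref{eq:condensed}. By Proposition \ref{prop:rep}, $u-u'=U-U'$ outside the cells, and in a cell with moduli $m$ and $m'$,
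\begin{equation}\label{eq:diff}
u-u'=H_m(U-U')+(H_m-H_{m'})U' .
\end{equation}
Put $z=(u-U)-(u'-U')$, which vanishes outside the cells. Rescaling \eqref{eq:cell1} and \eqref{eq:cell2}, we obtain
\begin{align}
r_i^{-1}\|u-U\|_{L^2(Y_i)}+\|\nabla(u-U)\|_{L^2(Y_i)}+\|\sigma^\mm\|_{L^2(Y_i)}&\le C\|\bD U\|_{L^2(Y_i)},\label{eq:loc1}\\
r_i^{-1}\|z\|_{L^2(Y_i\setminus D_i)}+\|\nabla z\|_{L^2(Y_i\setminus D_i)}\le C\|\bD(U-U')\|_{L^2(Y_i)}&+C\rho\|\bD U'\|_{L^2(Y_i)}.\label{eq:loc2}
\end{align}

\subsection{Proof of Theorem \ref{thm:energy}}
Let $\|g\|_{H^{-1/2}}\le1$, and assume first that the moduli are regular. By coercivity and Korn's inequality in $\Omega$, $U$ and $U'$ are bounded in $H^1(\Omega)$. Subtracting their equations and using \eqref{eq:Adiff}, we get $\|U-U'\|_{H^1(\Omega)}\le C\rho$. Summing the squares of \eqref{eq:loc2} over $i$ proves \eqref{eq:energy}. In the same way \eqref{eq:loc1} gives
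\[
\|u^\mm\|_{H^1(\Omega)}+\|\sigma^\mm\|_{L^2(\Omega)}\le C .
\]

Given an arbitrary $\mm$, choose regular families $\mm_n\to\mm$. A subsequence of $u^{\mm_n}$ converges weakly in $H^1_\bR(\Omega)$ to some $u$. If $m^i_j=\infty$, the bound on the stress shows that $\pi_j\bD u^{\mm_n}\to0$ in $L^2(D_i)$. Thus $u\in V_\mm$. Test the equation of $u^{\mm_n}$ with $v\in V_\mm$. The terms with $m^i_j=\infty$ vanish and the others converge, so $u$ solves \eqref{eq:problem}.

The difference of two solutions has zero energy. It is therefore a rigid motion in the connected set $\Omega_D$, and it vanishes there by the normalization on $\partial\Omega$. Finally, \eqref{eq:energy} passes to weak limits. \qed

\smallskip
By Theorem \ref{thm:energy}, $m\mapsto u^m$ is continuous from $[0,\infty]^2$ to $H^1(\Omega_D)$, uniformly for bounded $g$. It is therefore enough to prove the remaining theorems for regular moduli.

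\subsection{Proof of Theorem \ref{thm:main}}
Let $\|g\|_{C^\alpha}\le1$. We have $U=U_{A_m}$ and $U'=U_{A_{m'}}$. Proposition \ref{prop:Am}, Theorem \ref{thm:large} and Corollary \ref{cor:schwarz} give
\begin{equation}\label{eq:Uinfty}
\|\nabla U\|_{\infty,\eps}+\|\nabla U'\|_{\infty,\eps}\le C,\qquad\|\nabla(U-U')\|_{\infty,\eps}\le C\rho .
\end{equation}
By \eqref{eq:loc1} and \eqref{eq:loc2} it follows that
\begin{equation}\label{eq:average}
\|\nabla u\|_{\infty,\eps}\le C,\qquad\|\mathbf 1_{\Omega_\eps}\nabla(u-u')\|_{\infty,\eps}\le C\rho .
\end{equation}
Up to this point $\partial\omega$ only needs to be Lipschitz.

\smallskip
\noindent\emph{Near the inclusions.} In the reference coordinates of any cell, \eqref{eq:Uinfty} says that $\nabla U$ and $\nabla U'$ are bounded in $L^2(Y)$, and that $\|\nabla(U-U')\|_{L^2(Y)}\le C\rho$. Apply \eqref{eq:cell3} to $u=H_mU$ and to the first term of \eqref{eq:diff}, and apply \eqref{eq:cell4} to the second term. This proves \eqref{eq:lip} in each enlarged inclusion $\eps(n+\omega')$, and \eqref{eq:main} in its intersection with $\Omega_\eps$.

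\smallskip
\noindent\emph{Away from the inclusions.} Every other point $x_0\in\Omega$ is at distance at least $c\eps$ from $D_\eps$, for a universal $c\in(0,1)$. In $\Omega\cap B_{c\eps}(x_0)$, both $u$ and $u-u'$ solve the background Lam\'e system. Their tractions on $\partial\Omega$ are $g$ and $0$. Lemma \ref{lem:schauder} and \eqref{eq:average} give $|\nabla u(x_0)|\le C$ and $|\nabla(u-u')(x_0)|\le C\rho$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
The idea is that the mean stress and the mean strain in $D$ determine $m$, and that both can be read off from the background. Let $f=|D|/|\Omega|>0$. For the solution $u=u^m$ with load $S\mathbf N$, and its stress $\sigma$, put
\[
p=\frac1{|\Omega|}\int_D\sigma,\qquad q=\frac1{|\Omega|}\int_D\bD u .
\]
These matrices are linear in $S$, and $\pi_jp=m_j\pi_jq$. In particular
\begin{equation}\label{eq:pq}
p:q\ge0,\qquad\pi_jp=s(m_j)\,\pi_j(p+q).
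\end{equation}

\noindent\emph{Step 1: The map $S\mapsto p+q$ is invertible.} Write $[\xi,\xi']=\sC^{-1}\xi:\xi'$. The weak formulation reads $\int_\Omega\sigma:\bD v=\int_\Omega S:\bD v$. Linear test fields give $|\Omega|^{-1}\int_{\Omega_D}\sigma=S-p$. Taking $v=u$, and using Jensen's inequality in $\Omega_D$, we get
\begin{align*}
[S,S-p]+S:q=\frac1{|\Omega|}\int_\Omega\sigma:\bD u&\ge\frac1{|\Omega|}\int_{\Omega_D}[\sigma,\sigma]\\
&\ge\frac{[S-p,S-p]}{1-f}\ge(1+f)\big([S,S]-2[S,p]\big).
\end{align*}
Thus $f[S,S]\le(1+2f)[S,p]+S:q$. Since $p:q\ge0$, this yields $f|S|\le C|p+q|$.

\smallskip
\noindent\emph{Step 2: Recovering the moduli.} Choose $j$ with $|s(m_j)-s(m'_j)|\ge\rho/2$, and a unit matrix $\xi$ in the range of $\pi_j$. By Step 1 there is $S$ with $p+q=\xi$ and $0<|S|\le C/f$. Let $p',q'$ be the averages for $u'=u^{m'}$ with the same load. By \eqref{eq:pq},
\[
s(m_j)-s(m_j')=(p-p'):\xi-s(m'_j)\,(p+q-p'-q'):\xi .
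\]
Hence $\rho/2\le|p-p'|+|q-q'|$. Now $p-p'=-|\Omega|^{-1}\int_{\Omega_D}\sC\,\bD(u-u')$. Also $\int_{D_i}\bD(u-u')$ depends only on the trace of $u-u'$ on $\partial D_i$, so it can be computed from the extension \eqref{eq:ext} in $Y_i$. By the Cauchy--Schwarz inequality,
\[
|p-p'|+|q-q'|\le C\|\bD(u-u')\|_{L^2(\Omega_D)} .
\]
Dividing the load by $|S|$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:diagram}}
For regular $m$ and real symmetric $\xi$, the homogenized tensor is defined by
\begin{equation}\label{eq:Chat}
\widehat\sC_m\xi:\xi=\min\Big\{\int_Y\sC_m\bD v:\bD v\ :\ v\in\xi y+H^1_{\rm per}(Y;\R^d)\Big\}.
\end{equation}
Since $A_m$ is real and symmetric, $\widehat{A_m}$ is given by the same formula with $A_m$ in place of $\sC_m$. By \eqref{eq:Am}, the two energies have the same minimum over each class $v+H^1_0(Y)$. Hence $\widehat{A_m}=\widehat\sC_m$ and $\widehat U_{A_m}=\widehat u^{\,m}$. The assertions on $\widehat\sC_m$ follow from \eqref{eq:Ahat}, Corollary \ref{cor:schwarz} and Proposition \ref{prop:Am}. In particular $\widehat u^{\,m}$ is continuous on the closed square.

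Theorem \ref{thm:large} and Corollary \ref{cor:schwarz} give the two estimates with $U,U'$ in place of $u,u'$. For $\|g\|_{C^\alpha}\le1$, summing \eqref{eq:loc1} and \eqref{eq:loc2} with $r_i=\eps$ gives $\|u-U\|_{L^2(\Omega)}\le C\eps$ and $\|z\|_{L^2(\Omega_\eps)}\le C\eps\rho$. The theorem follows. \qed

\appendix

\section{Classical inequalities and regularity tools}

\subsection{Korn's inequalities and the divergence equation}

\begin{lemma}\label{lem:korn}
Let $G\subset\R^d$ be a bounded connected Lipschitz domain.
\begin{enumerate}
\item[{\upshape(i)}] We have $\|v\|_{H^1(G)}\le C(\|\bD v\|_{L^2(G)}+\|v\|_{L^2(G)})$. The last term can be dropped on any closed subspace of $H^1(G)$ that meets $\bR$ only in $0$.
\item[{\upshape(ii)}] If $d\ge3$, then for $v\in H^1(G)$,
\begin{equation}\label{eq:dain}
\|v\|_{H^1(G)}\le C\big(\|\pi_2\bD v\|_{L^2(G)}+\|v\|_{L^2(G)}\big).
\end{equation}
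\item[{\upshape(iii)}] Every $f\in L^2(G)$ with mean zero is the divergence of some $v\in H^1_0(G)$ with $\|v\|_{H^1}\le C\|f\|_{L^2}$.
\end{enumerate}
\end{lemma}

See \cite[Chapter I]{OSY} for (i), \cite{Dain} for (ii), and \cite[Chapter I]{Temam} for (iii). A consequence of (i) is that each $v\in H^1(\Yf)$ has an extension $v'\in H^1(Y)$ with
\begin{equation}\label{eq:ext}
\|\bD v'\|_{L^2(Y)}\le C\|\bD v\|_{L^2(\Yf)} .
\end{equation}
Indeed, subtract from $v$ its $L^2(\Yf)$ projection onto $\bR$, apply a bounded extension operator, and add the rigid motion back.

\subsection{Normal derivatives from tangential ones}
Let $B_r^+=B_r\cap\{y_d>0\}$.

\begin{lemma}\label{lem:hypo}
Let $\mathcal P$ be a scalar operator of order four with smooth coefficients on $\ol{B_1^+}$, whose coefficient of $\partial_d^4$ never vanishes. Suppose that $\mathcal Pf=0$ in $B_1^+$, and that $\partial_j^lf\in L^2(B_1^+)$ for $j<d$ and $0\le l\le k$. Then
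\[
\|f\|_{H^k(B^+_{1/2})}\le C\sum_{j<d}\sum_{l\le k}\|\partial_j^lf\|_{L^2(B_1^+)} .
\]
\end{lemma}

After a cut-off, the Fourier transform in $y'$ shows that all tangential derivatives of order at most $k$ are locally in $L^2$ up to the flat boundary. Then $f\in H^k(B_{1/2}^+)$ by partial hypoellipticity at a noncharacteristic boundary \cite[Theorem B.2.9]{Hormander}. The estimate follows from the closed graph theorem.

\subsection{The Schauder estimate for the traction problem}

\begin{lemma}\label{lem:schauder}
Let $M$ be a constant complex tensor on symmetric matrices with $\re M\xi:\ol\xi\ge\nu|\xi|^2$ and $|M|\le\nu^{-1}$. Let $G$ be a half-space or a bounded $C^{1,\alpha}$ domain, where $0<\alpha<1$. Let $B_r$ be a ball of radius $r\le1$ centered in $\ol G$. If $v\in H^1(G\cap B_r)$ and
\[
\int_GM\bD v:\bD w=\int_{\partial G}g\cdot w\qquad\text{for all }w\in C_c^\infty(B_r),
\]
then
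\[
\|\nabla v\|_{L^\infty(G\cap B_{r/2})}+r^\alpha[\nabla v]_{C^\alpha(G\cap B_{r/2})}\le C\big(r^{-d/2}\|\nabla v\|_{L^2(G\cap B_r)}+\|g\|_{C^\alpha(\partial G)}\big).
\]
The constant depends only on $d,\nu,\alpha$, and on $G$ in the bounded case.
\end{lemma}

This is the classical Schauder estimate in divergence form. We recall the reduction to Campanato's iteration \cite[Chapter 5]{GM}, to show that complex coefficients cause no difficulty.

\begin{proof}
After the boundary is flattened, the equation reads $\int_{B^+}(a\nabla v-F):\nabla w=0$ for all $w$ vanishing on the curved boundary of a half ball. Here $a\in C^\alpha$, and $F=-\widetilde g(y')\otimes e_d\in C^\alpha$, where $\widetilde g$ is the transformed load. Each frozen tensor $a_0=a(y_0)$ comes from $M$ by a linear change of the independent variable. Korn's inequality in a half-space therefore gives
\[
\re\int_{y_d>0}a_0\nabla w:\ol{\nabla w}\ge c\|\nabla w\|^2
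\]
for $w\in H^1$ of bounded support. This yields solvability and Caccioppoli's inequality for the problem with $a$ and $F$ frozen.

Let $h$ solve that problem in $B_t^+$, with $h=v$ on the curved boundary. Its tangential derivatives, minus arbitrary constants, solve the frozen problem with $F=0$, and the equation expresses $\partial_d^2h$ through the other second derivatives. Repeated use of difference quotients gives $\|\nabla^2h\|_{L^\infty(B^+_{t/2})}\le Ct^{-1-d/2}\|\nabla h-\Lambda\|_{L^2(B_t^+)}$ for every constant matrix $\Lambda$. Put $e(t)=\min_\Lambda\|\nabla v-\Lambda\|_{L^2(B_t^+)}$. The energy estimate for $v-h$ then shows that, for $t'<t$,
\[
e(t')\le C(t'/t)^{d/2+1}e(t)+Ct^\alpha\big(\|\nabla v\|_{L^2(B_t^+)}+t^{d/2}[F]_{C^\alpha}\big).
\]
The same holds for $\|\nabla v\|_{L^2(B_t^+)}$ in place of $e(t)$, with the exponent $d/2$ in the first term, and both inequalities hold in interior balls as well. Campanato's iteration turns these inequalities into the stated estimate.
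\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKL} {\sc H.~Ammari, P.~Garapon, H.~Kang, and H.~Lee}, {\em A method of biological tissues elasticity reconstruction using magnetic resonance elastography measurements}, Quart. Appl. Math., 66 (2008), pp.~139--175.

\bibitem{AKKL} {\sc H.~Ammari, H.~Kang, K.~Kim, and H.~Lee}, {\em Strong convergence of the solutions of the linear elasticity and uniformity of asymptotic expansions in the presence of small inclusions}, J. Differential Equations, 254 (2013), pp.~4446--4464.

\bibitem{ACRS} {\sc J.~Antezana, G.~Corach, M.~Ruiz, and D.~Stojanoff}, {\em Weighted projections and Riesz frames}, Linear Algebra Appl., 402 (2005), pp.~367--389.

\bibitem{AL} {\sc M.~Avellaneda and F.-H. Lin}, {\em Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math., 40 (1987), pp.~803--847.

\bibitem{Bruno} {\sc O.~P. Bruno}, {\em The effective conductivity of strongly heterogeneous composites}, Proc. Roy. Soc. London Ser. A, 433 (1991), pp.~353--381.

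\bibitem{Dain} {\sc S.~Dain}, {\em Generalized Korn's inequality and conformal Killing vectors}, Calc. Var. Partial Differential Equations, 25 (2006), pp.~535--540.

\bibitem{EGH} {\sc S.~Eberle-Blick, H.~Garde, and N.~Hyv\"onen}, {\em Direct reconstruction of general elastic inclusions}, arXiv:2507.04831.

\bibitem{FJ1} {\sc X.~Fu and W.~Jing}, {\em Uniform convergence for linear elastostatic systems with periodic high contrast inclusions}, Partial Differ. Equ. Appl. (2024); arXiv:2207.05367.

\bibitem{FJ2} {\sc X.~Fu and W.~Jing}, {\em Convergence rate and uniform Lipschitz estimate in periodic homogenization of high-contrast elliptic systems}, arXiv:2404.11396.

\bibitem{GM} {\sc M.~Giaquinta and L.~Martinazzi}, {\em An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, Pisa, 2012.

\bibitem{GK} {\sc K.~Gr\"ochenig and A.~Klotz}, {\em Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices}, Constr. Approx., 32 (2010), pp.~429--466.

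\bibitem{Hormander} {\sc L.~H\"ormander}, {\em The Analysis of Linear Partial Differential Operators III}, Springer, Berlin, 1985.

\bibitem{KLS} {\sc C.~E. Kenig, F.~Lin, and Z.~Shen}, {\em Homogenization of elliptic systems with Neumann boundary conditions}, J. Amer. Math. Soc., 26 (2013), pp.~901--937.

\bibitem{LP} {\sc R.~Lipton and R.~Perera}, {\em Bloch spectra for high contrast elastic media}, arXiv:2110.08405.

\bibitem{LD} {\sc Y.~Liu and Y.~Du}, {\em Quantitative homogenization and global Lipschitz estimates for elasticity with periodic rigid inclusions}, arXiv:2611.11390.

\bibitem{Milton} {\sc G.~W. Milton}, {\em The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{OSY} {\sc O.~A. Ole\u{\i}nik, A.~S. Shamaev, and G.~A. Yosifian}, {\em Mathematical Problems in Elasticity and Homogenization}, North-Holland, Amsterdam, 1992.

\bibitem{PHCG} {\sc L.~A. Poveda, S.~Huepo, V.~M. Calo, and J.~Galvis}, {\em Asymptotic expansions for high-contrast linear elasticity}, J. Comput. Appl. Math., 295 (2016), pp.~25--34.

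\bibitem{ShenBook} {\sc Z.~Shen}, {\em Periodic Homogenization of Elliptic Systems}, Birkh\"auser, Cham, 2018.

\bibitem{Shen21} {\sc Z.~Shen}, {\em Large-scale Lipschitz estimates for elliptic systems with periodic high-contrast coefficients}, Comm. Partial Differential Equations, 46 (2021), pp.~1027--1057.

\bibitem{Stewart} {\sc G.~W. Stewart}, {\em On scaled projections and pseudoinverses}, Linear Algebra Appl., 112 (1989), pp.~189--193.

\bibitem{Temam} {\sc R.~Temam}, {\em Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, Providence, 2001.

\bibitem{Todd} {\sc M.~J. Todd}, {\em A Dantzig--Wolfe-like variant of Karmarkar's interior-point linear programming algorithm}, Oper. Res., 38 (1990), pp.~1006--1018.

\bibitem{Wang} {\sc B.~Wang}, {\em Quantitative homogenization and uniform Lipschitz estimates for Lam\'e--Stokes systems}, arXiv:2606.05098.

\end{thebibliography}

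\end{document}
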